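\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{deff}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}

\begin{document}

\begin{center}\large\bf THE PRODUCT OF SECTIONS ON A SYMMETRIC VARIETY\\
AND ITS TORIC REDUCTION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On a smooth toroidal symmetric variety of adjoint type, Ruzzi \cite{R1} reduced the surjectivity of the product of sections of two ample spherical line bundles to the same question on a complete and on an open toric variety. We compute the image of the product itself. The formula holds on every normal symmetric variety and for any two line bundles, and one of the two linear systems may be an arbitrary $G$-stable one. It follows that the complete toric criterion holds for all globally generated line bundles on all complete symmetric varieties. The open toric criterion holds for all ample line bundles on toroidal ones, and it fails in both directions for globally generated line bundles.
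\end{abstract}

Let $G$ be a connected reductive group over $\C$ and let $H$ be a symmetric subgroup. By a symmetric variety we mean any normal $G$-variety $Y$ with open orbit $G/H$. Given two line bundles on $Y$, we consider the product of sections
\[M_{L,L'}:H^0(Y,L)\otimes H^0(Y,L')\longrightarrow H^0(Y,L\otimes L').\]
A space $G/H$ of adjoint type has a wonderful completion $X$ \cite{DP}. The following result is due to Kannan \cite{Ka} for groups and to Chiriv\`{\i} and Maffei \cite{CM2} in general.

\begin{thm}\label{CM}
On $X$ the map $M_{L,L'}$ is surjective whenever $L$ and $L'$ are globally generated.
\end{thm}

Ruzzi \cite{R1} studied the smooth complete varieties $Y$ which lie over $X$. Such a variety contains a complete toric variety $Z^c$ with a distinguished open subvariety $Z$. Write $m^c_{L,L'}$ and $m_{L,L'}$ for the products of sections on $Z^c$ and on $Z$. He proved that $M_{L,L'}$ is surjective exactly when $m^c_{L,L'}$ is, provided that the bundles are globally generated and almost spherical. His main theorem allows one to replace $m^c_{L,L'}$ by $m_{L,L'}$ if they are ample and spherical. For the other ample line bundles he obtained one implication, when $L=L'$.

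Our first theorem needs no hypothesis on the variety or on the line bundles. The sections of a line bundle on $G/H$ form a sum of distinct irreducible modules $V^*_\lambda$, with $\lambda$ in a monoid $\Gamma$. For a $G$-module of sections $E$, let $\Pi(E)$ be the set of the $\lambda$ which occur in it. Let $W$ be the restricted Weyl group, and let $S(L)$ be the set of lattice points of the polytopes $\conv(W\lambda)$ with $V_\lambda^*\subset H^0(Y,L)$. Precise definitions are in Section~1.

\begin{main}\label{A}
Let $Y$ be any symmetric variety, let $L$ and $L'$ be any line bundles on $Y$, and let $E\subset H^0(Y,L)$ be any $G$-submodule. The image of $E\otimes H^0(Y,L')$ in $H^0(Y,L\otimes L')$ is the sum of the $V^*_\nu$ with
\[\nu\in\Gamma\cap\bigl(\Pi(E)+S(L')\bigr)=\Gamma\cap\bigl(W\Pi(E)+S(L')\bigr).\]
\end{main}

From it we deduce the two toric criteria, and we find the limits of the second one.

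\begin{main}\label{B}
Let $Y$ be a symmetric variety which is complete, and let $L$, $L'$ be globally generated.
\begin{enumerate}
\item A module $V_\nu^*\subset H^0(Y,L\otimes L')$ lies in the image of $M_{L,L'}$ if and only if the section of weight $\nu$ on $Z^c$ lies in the image of $m^c_{L,L'}$. Moreover $M_{L,L'}$ is surjective if and only if $m^c_{L,L'}$ is.
\item Suppose $Y$ toroidal. If $L$ and $L'$ are ample, then 1 also holds for $Z$ and $m_{L,L'}$. If only $L$ is ample, the surjectivity of $M_{L,L'}$ still implies that of $m_{L,L'}$.
\item The converse of the last implication is false, and the implication itself is false if neither bundle is ample.
\end{enumerate}
\end{main}

Here $Y$ may be singular, $G/H$ need not be of adjoint type, the bundles need not be spherical, and in 1 the variety need not be toroidal. In the adjoint case Theorem~\ref{B} could also be derived from Theorem~\ref{CM}, but that theorem says nothing about the incomplete systems of Theorem~\ref{A}. We do not use Theorem~\ref{CM}. It comes out as a special case, without the case by case analysis of \cite{CM2}. Theorem~\ref{CM} fails in positive characteristic \cite{CM2} and on some non-symmetric wonderful varieties \cite{BGM}, so the setting cannot simply be enlarged in those directions. If both linear systems are incomplete, the problem contains the decomposition of tensor products; see \cite{BG}.

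The proof has two ingredients. One is the device of moving a root from one summand to the other, which is taken from the proof of \cite[Theorem 4.1]{R1}; sums of weights were used for a related purpose in \cite{CM1}. The other is the non-vanishing of the extremal components of a product (Proposition~\ref{extr}). For $H$-invariant functions such coefficients go back to the recurrence formulas of Vretare \cite{Vr}, and Ruitenburg \cite{Ru} applied products of spherical functions to invariant ideals. We give a direct proof by the translation principle \cite{Zu}, which also covers the characters of $H$.

One would most like to know that $M_{L,L'}$ is surjective for all ample line bundles on a smooth toroidal $Y$. We do not prove this. The last section shows that it is equivalent to Oda's open question \cite{O} for two ample line bundles, and gives some unconditional consequences of our theorems.

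\section{Introduction}

After passing to a finite cover we assume $G=G'\times C$, with $G'$ semisimple and simply connected and $C$ a torus. Let $\theta$ be an involution of $G$, let $K$ be the identity component of $G^\theta$, and let $K\subset H\subset N_G(K)$. The base point of $G/H$ is $x_0$. Every line bundle on $Y$ admits a $G$-linearization, and we always fix one.

Choose a torus $T^1$, maximal among those on which $\theta$ is the inversion, and a maximal torus $T\supset T^1$. Choose a Borel subgroup $B\supset T$ such that $\theta$ either fixes a positive root or makes it negative. Then $B^-H$ is open in $G$. The group $W=N_K(T^1)/Z_K(T^1)$ is generated by the reflections $s_1,\dots,s_r$ in the simple restricted roots.

Let $\Gamma$ be the monoid of the pairs $\lambda=(\lambda_T,\lambda_H)$ such that the irreducible module $V_\lambda$ of highest weight $\lambda_T$ contains an $H$-eigenvector $k_\lambda$ of character $\lambda_H$. This vector is unique up to a scalar, and its component of highest weight is not zero. We identify $V^*_\lambda$ with the space of the functions $g\mapsto\langle\varphi,gk_\lambda\rangle$ on $G$. Thus the product $V^*_\lambda\cdot V^*_\mu$ is a sum of some of the $V_\nu^*$, with $\nu_H=\lambda_H+\mu_H$.

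Let $\Lambda$ be the group generated by $\Gamma$, and let $M\subset\Lambda$ be defined by $\lambda_H=0$. It is the character group of $T/T\cap H$, and its rank $l$ is the rank of $G/H$. The highest weight line of $V_\lambda$ is stable under $Z_G(T^1)$, which acts on it by a character that agrees with $\lambda_H$ on $Z_H(T^1)$. So $w\lambda=(w\lambda_T,\lambda_H)$ defines an action of $W$ on $\Lambda$, and $w\lambda-\lambda\in M$.

The colors are the $B^-$-stable prime divisors of $G/H$. They were described by Vust.

\begin{prop}[see \cite{Vu}, \cite{T}, \cite{R2}]\label{vust}
The monoid $\Gamma$ is the direct sum of the character group of $C$ and of a free monoid whose generators $\omega_D$ are indexed by the colors. Denote by $d_D:\Lambda\to\Z$ the corresponding coordinates. The colors are partitioned into sets $\Delta_1,\dots,\Delta_r$ of one or two elements. For $D\in\Delta_i$, the restriction of $\omega_D$ to $T^1\cap G'$ is a positive multiple of the $i$-th restricted fundamental weight. If $\Delta_i=\{D,D'\}$, these two restrictions coincide and $d_D=d_{D'}$ on $M$.
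\end{prop}

It follows that, for $D\in\Delta_i$, we have $s_j\omega_D=\omega_D$ if $j\ne i$. Moreover $\beta_i=\omega_D-s_i\omega_D\in M$ is a positive multiple of the $i$-th simple restricted root, and it does not depend on $D$. Hence $s_i\lambda=\lambda-\sum_{D\in\Delta_i}d_D(\lambda)\beta_i$ and $\sum_{D\in\Delta_i}d_D(\beta_i)=2$. Let $\sigma_i$ be the primitive vector of $M$ on the ray of $\beta_i$. Then
\[s_i\lambda=\lambda-\sigma_i^\vee(\lambda)\sigma_i,\qquad
\sigma_i^\vee=\begin{cases}d_D+d_{D'}&\text{if }\Delta_i=\{D,D'\},\\ d_D\text{ or }2d_D&\text{if }\Delta_i=\{D\}.\end{cases}\]
The set $\Sigma=\{\sigma_1,\dots,\sigma_r\}$ is a basis of a root system with Weyl group $W$, and
\begin{equation}\label{signs}
d_D(\sigma_i)\in\{1,2\},\qquad d_D(\sigma_j)\le0\qquad(D\in\Delta_i,\ j\ne i).
\end{equation}
In the adjoint case $M=\Z\Sigma$.

We call $\lambda\in\Lambda$ dominant if $\sigma_i^\vee(\lambda)\ge0$ for all $i$. The elements of $\Gamma$ are dominant, but the converse fails when some $\Delta_i$ has two elements. We write $\nu\le\lambda$ for $\lambda-\nu\in\N\Sigma$.

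\begin{deff}
For a dominant $\lambda$ set
\[P(\lambda)=\conv(W\lambda),\qquad S(\lambda)=P(\lambda)\cap(\lambda+M),\qquad S_0(\lambda)=P(\lambda)\cap(\lambda+\Z\Sigma).\]
For $\lambda\in\Gamma$ let $F_\lambda$ be the sum of the $V^*_\nu$ with $\nu\in\Gamma\cap S(\lambda)$.
\end{deff}

These three sets are $W$-stable. We will use some standard facts about dominant $\lambda$ and $\mu$: the polytope $P(\lambda)$ is contained in $\lambda-\R^+\Sigma$; the dominant elements of $S_0(\lambda)$ are the dominant $\nu\le\lambda$; and $P(\lambda+\mu)=P(\lambda)+P(\mu)$.

The restriction of a line bundle $L$ to $G/H$ is given by a character of $H$. Let $\Lambda_L$ be the coset of $M$ on which $\lambda_H$ is that character.

\begin{prop}[see \cite{Br}, \cite{Vu}]\label{sect}
We have $H^0(Y,L)=\bigoplus_{\lambda\in\Pi(Y,L)}V_\lambda^*$. The set $\Pi(Y,L)$ is cut out of $\Gamma\cap\Lambda_L$ by inequalities $v\ge0$, one for each $G$-stable prime divisor of $Y$. Here $v$ is an affine function whose linear part is non-positive on $\Sigma$.
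\end{prop}

In particular $H^0(Y,L)$ is the sum of the $F_\lambda$ with $\lambda\in\Pi(Y,L)$. We define $S(L)$ as the union of the corresponding sets $S(\lambda)$.

If $Y$ is complete, $Z^c$ denotes the normalization of the closure of $Tx_0$. It is a complete toric variety with character group $M$. The sections of $L$ over $Tx_0$ have a basis of eigenvectors $\chi^\nu$, with $\nu\in\Lambda_L$. We write $\Pi(Z^c,L)$ for the set of the $\nu$ such that $\chi^\nu$ extends to $Z^c$, and similarly for open toric subvarieties.

The variety $Y$ is toroidal if the closure of no color contains a $G$-orbit. The complete symmetric varieties of \cite{R1} are the complete toroidal ones of adjoint type.

\begin{prop}[see \cite{DP}, \cite{Br}, \cite{T}]\label{tor}
The complete toroidal embeddings $Y$ correspond to the fans which subdivide the cone $\{v:v(\sigma_i)\le0\ \forall i\}$. The toric variety $Z$ of such a fan is open in $Z^c$, its $W$-translates cover $Z^c$, and $Y$ is smooth if and only if $Z$ is.

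The globally generated line bundles on $Y$ correspond to the polyhedra
\[Q=\conv(\lambda_1,\dots,\lambda_s)-\R^+\Sigma\]
whose normal fan is refined by the fan of $Z$, where the $\lambda_j\in\Gamma$ lie in one coset of $M$. Here $Q$ is the polyhedron of the restriction of the bundle to $Z$. The bundle is ample if and only if the two fans coincide and every $d_D$ is positive at every vertex of $Q$.
\end{prop}

\section{Lattice points of orbit polytopes}

We first show that a root can be moved in the direction prescribed by any single color.

\begin{lem}\label{string}
Let $\Pi\subset\Gamma$ be a finite subset of a coset of $M$. Let $q$ be a point of that coset which lies in $P=\conv(W\Pi)$, and let $D\in\Delta_i$. If $d_D(q)>0$, then $q-\sigma_i\in P$. If $d_D(q)<0$, then $q+\sigma_i\in P$.
\end{lem}

{\em Proof.} If $\Delta_i=\{D\}$, the point in question lies on the segment from $q$ to $s_iq$. Suppose that $\Delta_i=\{D,D'\}$. The function $d_D-d_{D'}$ has a constant value $m$ on the coset. We claim that
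\[|\sigma_i^\vee(w\mu)|\ge|m|\qquad(\mu\in\Pi,\ w\in W).\]
By symmetry we may assume $m\geq0$, so that $\mu=\mu'+m\omega_D$ with $\mu'\in\Gamma$. The coroot $\sigma_i^\vee\circ w$ does not take opposite signs on the dominant weights $\mu'$ and $\omega_D$. Its value on $\omega_D$ is odd, because it is congruent modulo 2 to $(d_D-d_{D'})(w\omega_D)=1$. This proves the claim.

Thus $\sigma_i^\vee$ takes both values $\pm m$ on each segment from $w\mu$ to $s_iw\mu$. Taking convex combinations, it takes both values on $P\cap(q+\R\sigma_i)$. This segment also contains $q$ and $s_iq$. Put $a=d_D(q)$ and $b=d_{D'}(q)$. Then $P$ contains every point of $q+\R\sigma_i$ at which
\[|\sigma_i^\vee|\le\max(|a+b|,|a-b|)=|a|+|b|.\]
If $a\ge1$, then $|\sigma_i^\vee(q-\sigma_i)|\le|a-1|+|b-1|\le|a|+|b|$. The case $a\le-1$ is the same. $\square$

\begin{cor}\label{raise}
With the same notation, $q\in S_0(\xi)$ for some $\xi\in\Gamma\cap P\cap(q+M)$.
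\end{cor}

{\em Proof.} We may assume $q$ dominant. Let $\xi$ be maximal among the points $\xi\ge q$ of $P$. By the lemma no $d_D(\xi)$ is negative, so $\xi\in\Gamma$. $\square$

\begin{lem}\label{sum}
If $\mu_1$ and $\mu_2$ are dominant, then $S_0(\mu_1+\mu_2)=S_0(\mu_1)+S_0(\mu_2)$.
\end{lem}

{\em Proof.} It is enough to decompose a dominant $z\le\mu_1+\mu_2$. There are decompositions $z=p+q$ with $p\le\mu_1$ and $q\in S_0(\mu_2)$, for instance with $q=\mu_2$. Choose one with $p$ maximal.

Suppose that $\sigma_i^\vee(p)<0$. Then $\sigma_i^\vee(\mu_1-p)>0$, so $\sigma_i$ occurs in $\mu_1-p$ and $p+\sigma_i\le\mu_1$. Also $\sigma_i^\vee(q)>0$, so $q-\sigma_i\in S_0(\mu_2)$. This contradicts maximality. Hence $p$ is dominant and lies in $S_0(\mu_1)$. $\square$

\begin{lem}\label{path}
Let $\lambda,\nu,\mu_1,\mu_2\in\Gamma$ and suppose that $\nu-\lambda\in S_0(\mu_1+\mu_2)$. Then there is $\xi\in\Gamma$ with $\xi-\lambda\in S_0(\mu_1)$ and $\nu-\xi\in S_0(\mu_2)$.
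\end{lem}

{\em Proof.} By Lemma~\ref{sum} some $\xi\in\Lambda$ satisfies the two conditions. Take a maximal one. If $d_D(\xi)<0$ with $D\in\Delta_i$, then $d_D(\xi-\lambda)<0<d_D(\nu-\xi)$. By Lemma~\ref{string}, $\xi+\sigma_i$ also satisfies the two conditions, which is impossible. $\square$

\section{The image of the product of sections}

We bound a product of irreducible modules from above, and then we produce its extremal components.

\begin{prop}\label{upper}
If $V_\nu^*\subset V_\lambda^*\cdot V_\mu^*$, then $\nu-\lambda\in S(\mu)$.
\end{prop}

{\em Proof.} We have $\nu-\lambda\in\mu+M$. Since $V_\nu$ occurs in $V_\lambda\otimes V_\mu$, the difference $\nu_T-\lambda_T$ is a weight of $V_\mu$. The weights of $T^1$ in $V_\mu$ form a $W$-stable set whose highest element is the restriction of $\mu_T$. So they lie in the convex hull of its $W$-orbit. Finally, restriction to $T^1$ is injective on $\mu+M_\R$. $\square$

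\medskip
In particular $F_{\mu_1}\cdot F_{\mu_2}\subset F_{\mu_1+\mu_2}$.

\begin{prop}\label{extr}
Let $\lambda,\mu\in\Gamma$ and $w\in W$. If $\nu=\lambda+w\mu$ belongs to $\Gamma$, then $V^*_\nu\subset V^*_\lambda\cdot V^*_\mu$.
\end{prop}

{\em Proof.} It suffices to find a $G$-map $V_\lambda\otimes V_\mu\to V_\nu$ which does not kill $k_\lambda\otimes k_\mu$. Indeed the image of this vector is then a non-zero multiple of $k_\nu$, and every function of $V_\nu^*$ is a sum of products. The torus $C$ acts by the same character on both sides, so we may work with $G'$.

Let $G_0$ be a real form of $G'$ with Cartan involution $\theta$. Let $K_0\subset K$ be its maximal compact subgroup, and let $M_0A_0N_0$ be a minimal parabolic subgroup, chosen so that $A_0\subset T^1$ and $N_0\subset B$. Let $\rho$ be the half sum of the roots of $A_0$ in $N_0$, counted with multiplicities. For a character $\zeta$ of $M_0A_0$, let $I(\zeta)$ be the module of the $K_0$-finite functions on $G_0$ such that
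\[f(gman)=\zeta(ma)^{-1}a^{-\rho}f(g).\]
A character of $K_0$ occurs at most once in $I(\zeta)$, and a function which affords it vanishes nowhere.

We regard $\lambda$ as the character of $M_0A_0$ on a highest weight vector $v_\lambda$. The map $f\mapsto\int_{K_0}f(k)kv_\lambda\,dk$ is a surjection $I(\lambda+\rho)\to V_\lambda$. Let $e$ be the $K_0$-eigenvector which maps to $k_\lambda$. Let $I'$ be the direct summand of $I(\lambda+\rho)\otimes V_\mu$ having the generalized infinitesimal character of $V_\nu$, and let $e'$ be the component of $e\otimes k_\mu$ in $I'$.

{\em Step 1: $I'\cong I(\nu+\rho)$, and $V_\nu$ occurs once in $V_\lambda\otimes V_\mu$.} Let $\delta$ be the half sum of the positive roots of $G'$. The module $I(\lambda+\rho)\otimes V_\mu$ is filtered by modules induced from $M_0A_0N_0$, one for each composition factor of $V_\mu$ under this group. A factor of highest weight $\tau$ gives the infinitesimal character $\lambda_T+\tau+\delta$.

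Suppose that $\lambda_T+\tau+\delta=x(\nu_T+\delta)$, where $\tau$ is a weight of $V_\mu$ and $x$ is in the Weyl group of $G'$. Both $\lambda_T+\delta$ and $\nu_T+\delta$ are strictly dominant. So $x\ne1$ would give $|\tau|>|\nu_T-\lambda_T|=|\mu_T|$, which is impossible. Hence $\tau=w\mu_T$, an extremal weight. Its weight space is a line, on which $M_0A_0$ acts by $w\mu$. This gives the first assertion. The same computation in the Brauer--Klimyk formula gives the second.

{\em Step 2: $e'\neq0$.} The parameter $\lambda+\rho$ is strictly dominant on $A_0$. Therefore the standard intertwining integrals
\[J_y:I(\lambda+\rho)\longrightarrow I(y(\lambda+\rho)),\qquad y\in W,\]
converge. If $w_0$ is the longest element of $W$, then $J_{w_0}$ factors through every $J_y$, and its image is the unique irreducible quotient of $I(\lambda+\rho)$ \cite[Chapters VII and VIII]{Kn}. This quotient is $V_\lambda$. So $J_{w_0}e\ne0$, and $J_ye\ne0$ for every $y$.

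Let $\varphi$ be a highest weight vector of the dual of $V_\mu$. Sending $v$ to the function $g\mapsto\langle\varphi,g^{-1}v\rangle$ embeds $V_\mu$ in $I(w_0\mu-\rho)$. Take $y=w_0w^{-1}$. Applying $J_y$ and multiplying functions, we obtain a map of modules
\[I(\lambda+\rho)\otimes V_\mu\longrightarrow I\bigl(y(\lambda+\rho)+w_0\mu\bigr)=I\bigl(y(\nu+\rho)\bigr).\]
It sends $e\otimes k_\mu$ to a product of two functions without zeros. Its target has the infinitesimal character of $V_\nu$, so it factors through $I'$. Hence $e'\ne0$.

{\em Step 3.} The surjection $I(\lambda+\rho)\otimes V_\mu\to V_\lambda\otimes V_\mu$ maps $I'$ onto $V_\nu$. By Step 1 the character $\nu_H$ of $K_0$ occurs at most once in $I'$, and it does occur in $V_\nu$ because $\nu\in\Gamma$. So the surjection is injective on the corresponding line, which is spanned by $e'$. The image of $e'$ is the component of $k_\lambda\otimes k_\mu$ in $V_\nu$. $\square$

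\medskip
Extremal components are not enough by themselves, since a point of $S(\mu)$ need not be conjugate to an element of $\Gamma$. Lemma~\ref{path} takes care of the remaining points.

\begin{thm}\label{pieri}
For all $\lambda,\mu\in\Gamma$, the product $V_\lambda^*\cdot F_\mu$ is the sum of the $V_\nu^*$ with
\[\nu\in\Gamma\cap(\lambda+S(\mu))=\Gamma\cap(W\lambda+S(\mu)).\]
\end{thm}

{\em Proof.} First we compare the two sets. Let $\nu=p+q\in\Gamma$ with $p\in W\lambda$ and $q\in S(\mu)$. If $c=-\sigma_i^\vee(p)>0$, then $\sigma_i^\vee(q)\ge c$, so $q-c\sigma_i\in S(\mu)$. We can then replace $(p,q)$ by $(s_ip,q-c\sigma_i)$. After finitely many steps $p=\lambda$.

By Proposition~\ref{upper} no other $\nu$ occurs in the product. Conversely, let $\nu\in\Gamma$ with $\nu-\lambda\in S(\mu)$. By Corollary~\ref{raise}, $\nu-\lambda\in S_0(\xi)$ for some $\xi\in\Gamma\cap S(\mu)$, and $F_\xi\subset F_\mu$. So it is enough to prove that
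\[\lambda,\mu,\nu\in\Gamma,\quad\nu-\lambda\in S_0(\mu)\quad\Longrightarrow\quad V_\nu^*\subset V^*_\lambda\cdot F_\mu.\]
We use induction on the sum of the numbers $|d_D(\mu)-d_{D'}(\mu)|$ over the sets $\Delta_i=\{D,D'\}$.

Suppose that all these numbers are at most 1. Two integers which differ by at most 1 and have a non-negative sum are both non-negative. Hence every dominant element of $\mu+M$ lies in $\Gamma$. Therefore $\nu-\lambda=w\xi$ with $\xi\in\Gamma\cap S(\mu)$, and Proposition~\ref{extr} applies.

Otherwise $d_D(\mu)\ge d_{D'}(\mu)+2$ for some pair, and we write $\mu=\mu'+\omega_D$ with $\mu'\in\Gamma$. Lemma~\ref{path} gives $\xi\in\Gamma$ with $\xi-\lambda\in S_0(\mu')$ and $\nu-\xi\in S_0(\omega_D)$. The inductive hypothesis applies to $\mu'$ and to $\omega_D$. So
\[V^*_\nu\subset V^*_\xi\cdot F_{\omega_D}\subset V^*_\lambda\cdot F_{\mu'}\cdot F_{\omega_D}\subset V^*_\lambda\cdot F_\mu.\qquad\square\]

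{\em Proof of Theorem~\ref{A}.} The image is the sum of the products $V_\lambda^*\cdot F_\mu$ with $\lambda\in\Pi(E)$ and $\mu\in\Pi(Y,L')$. Apply Theorem~\ref{pieri} to each of them. $\square$

\medskip
{\em Remark.} In the adjoint case $S=S_0$. Lemma~\ref{path}, applied with initial point $0$, and Theorem~\ref{pieri} then give $F_\lambda\cdot F_\mu=F_{\lambda+\mu}$. This is Theorem~\ref{CM}, because the $F_\lambda$ are the spaces of sections of the globally generated line bundles on $X$.

\section{Reduction to the complete toric variety}

From now on $Y$ is complete and the line bundles are globally generated. Let $P_L$ be the polytope of $L$ on $Z^c$, so that $\Pi(Z^c,L)=P_L\cap\Lambda_L$.

\begin{prop}\label{poly}
If $E\subset H^0(Y,L)$ is a $G$-submodule without base points, then $P_L=\conv(W\Pi(E))$. Moreover
\[\Pi(Y,L)=\Gamma\cap\Pi(Z^c,L),\qquad \Pi(Z^c,L)=S(L)=\bigcup_{\lambda\in\Pi(Y,L)}S_0(\lambda).\]
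\end{prop}

{\em Proof.} The restriction of $V_\lambda^*$ to $Tx_0$ is spanned by the $\chi^\nu$ for which $k_\lambda$ has a non-zero component of weight $\nu_T$. These $\nu$ include $\lambda$, and hence all of $W\lambda$. They lie in $P(\lambda)$, as in the proof of Proposition~\ref{upper}. On a complete toric variety, the polytope of a line bundle is the convex hull of the weights of any torus-stable linear system without base points. This gives the first assertion.

In particular $P_L\subset\conv\Pi(Y,L)-\R^+\Sigma$. So the points of $P_L$ satisfy the inequalities of Proposition~\ref{sect}, and $\Pi(Y,L)=\Gamma\cap P_L\cap\Lambda_L$. By Corollary~\ref{raise}, every point of $P_L\cap\Lambda_L$ lies in some $S_0(\lambda)$ with $\lambda\in\Pi(Y,L)$. The inclusions $S_0(\lambda)\subset S(L)\subset P_L\cap\Lambda_L$ are clear. $\square$

\medskip
{\em Proof of Theorem~\ref{B}.1.} By Proposition~\ref{poly} and Lemma~\ref{sum}, the set of weights of the image of $m^c_{L,L'}$ is
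\begin{equation}\label{union}
S(L)+S(L')=\bigcup_{\lambda\in\Pi(Y,L),\ \mu\in\Pi(Y,L')}S_0(\lambda+\mu).
\end{equation}
By Lemma~\ref{path}, with initial point $0$, every $\nu\in\Gamma$ in this set belongs to $\Pi(Y,L)+S(L')$. So Theorem~\ref{A} shows that $V^*_\nu$ is in the image of $M_{L,L'}$ exactly when $\nu$ is in the set (\ref{union}).

It follows that $M_{L,L'}$ is surjective if $m^c_{L,L'}$ is. Conversely, suppose that $M_{L,L'}$ is surjective. Then each $\nu\in\Pi(Y,L\otimes L')$ lies in some $S_0(\lambda+\mu)$, which therefore contains $S_0(\nu)$. The sets $S_0(\nu)$ cover $\Pi(Z^c,L\otimes L')$, so $m^c_{L,L'}$ is surjective. $\square$

\section{Reduction to the open toric variety}

In this section $Y$ is also toroidal. The polyhedron of $L$ on $Z$ is $Q_L=P_L-\R^+\Sigma$, and $\Pi(Z,L)=Q_L\cap\Lambda_L$. The next lemma extends \cite[Proposition 4.2]{R1}.

\begin{lem}\label{gen}
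If $L$ is ample, then $\Pi(Z,L)=\Pi(Y,L)-\N\Sigma$.
\end{lem}

{\em Proof.} Let $q\in\Pi(Z,L)$, and let $\xi$ be maximal among the points $\xi\ge q$ of $Q_L$. Write $\xi=p-\sum a_j\sigma_j$, where $p$ is a convex combination of vertices of $Q_L$ and $a_j\ge0$. By maximality, $a_j<1$ for all $j$. Since $L$ is ample, $d_D(p)\geq1$ for every color. For $D\in\Delta_i$, the inequalities (\ref{signs}) give
\[d_D(\xi)\ge1-2a_i>-1.\]
So $\xi\in\Gamma$. As a point of $Q_L$, it satisfies the inequalities of Proposition~\ref{sect}. Hence $\xi\in\Pi(Y,L)$. The other inclusion is clear. $\square$

\medskip
{\em Proof of Theorem~\ref{B}.2.} Suppose that $L$ is ample, so that $L\otimes L'$ is ample too. If $M_{L,L'}$ is surjective, then
\[\Pi(Y,L\otimes L')\subset S(L)+S(L')\subset\Pi(Z,L)+\Pi(Z,L').\]
The last set is stable under subtracting $\N\Sigma$. By Lemma~\ref{gen} it is all of $\Pi(Z,L\otimes L')$, so $m_{L,L'}$ is surjective.

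Now suppose that $L'$ is also ample, and let $\nu\in\Gamma$ lie in $\Pi(Z,L)+\Pi(Z,L')$. By Lemma~\ref{gen}, $\nu\le\lambda+\mu$ with $\lambda\in\Pi(Y,L)$ and $\mu\in\Pi(Y,L')$. So $\nu$ belongs to the set (\ref{union}). Thus the images of $m_{L,L'}$ and $m^c_{L,L'}$ have the same weights in $\Gamma$, and the remaining assertions follow from Theorem~\ref{B}.1. $\square$

\medskip
Two examples prove Theorem~\ref{B}.3. In both, $G/H$ is an adjoint group, so $M$ is its root lattice and $\Gamma\cap M$ consists of the dominant elements. We write $x^j$ for the component of $x\in M$ in the $j$-th simple factor, in the basis of the simple roots. The variety $Y$ is defined by the normal fan of a polyhedron
\[Q=\conv(\lambda_1,\dots,\lambda_s)-\R^+\Sigma,\]
where $\lambda_j$ is supported on the $j$-th factor. Pulling back to a smooth toroidal resolution of $Y$ changes none of the maps, so both examples also give globally generated bundles on smooth varieties.

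\begin{ex}\label{e1}
One ample bundle, with $m_{L,L'}$ surjective and $M_{L,L'}$ not.
\end{ex}

Take $(PGL_3)^4$, and let $\lambda_j$ be the dominant weight $(1,2)$ of the $j$-th factor. Put $\phi(a,b)=\max(0,a,b/2)$. Then $nQ$ is defined by $\sum_j\phi(x^j)\le n$. Fix a strictly dominant $\eta\in M$. Let $L$ and $L'$ have the polyhedra $Q+\eta$ and $Q$. The bundle $L$ is ample.

An integral vector $x^j$ is bounded above by a sum of vectors $(1,2)$ and $(0,1)$ whose $\phi$-values add up to $\phi(x^j)$. These values are $1$ and $1/2$. A collection of such numbers with sum at most 2 splits into two collections with sums at most 1. So every lattice point of $2Q$ is a sum of two lattice points of $Q$, and $m_{L,L'}$ is surjective.

Let $z\in2Q$ have all four components equal to $(0,1)$. Then $\nu=\eta+z$ is dominant, so it lies in $\Pi(Y,L\otimes L')$. On a dominant vector $(a,b)$ we have $\phi(a,b)=a$. Hence every $q\in S(L')$ satisfies $q\le\lambda_j$ for some $j$. Then $\phi\ge1/2$ on the three other components of $z-q$, and $z-q\notin Q$. Thus $\nu\notin S(L)+S(L')$, and $M_{L,L'}$ is not surjective.

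\begin{ex}\label{e2}
A globally generated bundle, with $M_{L,L}$ surjective and $m_{L,L}$ not.
\end{ex}

Take $(PGL_4)^3$, let $\lambda_j$ be the dominant weight $(1,2,3)$ of the $j$-th factor, and let $L$ have the polyhedron $Q$. Now $nQ$ is defined by $\sum_j\phi(x^j)\le n$, where $\phi(a,b,c)=\max(0,a,b/2,c/3)$. On a dominant vector $\phi(a,b,c)=a$, which is an integer. So every dominant lattice point of $2Q$ is $\le\lambda_i+\lambda_j$ for some $i,j$. By (\ref{union}), $M_{L,L}$ is surjective.

Let $z\in 2Q$ have all three components equal to $(0,1,2)$, so that $\phi(z^j)=2/3$. Suppose that $z=p+q$ with $p,q\in Q\cap M$. Since $\phi$ is subadditive, we must have
\[\sum_j\phi(p^j)=1,\qquad\phi(p^j)+\phi(q^j)=2/3\quad(j=1,2,3).\]
One of $p^j,q^j$ has a positive second coordinate, so its $\phi$-value is at least $1/2$. The other value is then at most $1/6$, hence zero. Thus each $\phi(p^j)$ is $0$ or $2/3$, and their sum cannot be 1. So $m_{L,L}$ is not surjective.

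\medskip
{\em Remark.} In Example~\ref{e1} the bundle $L$ is ample on a singular variety. We do not know an example in which it is ample on a smooth one.

\section{Projectively normal symmetric varieties}

We first give some unconditional consequences. The bounds depend on the rank of $Y$ and not on its dimension.

\begin{cor}
Let $Y$ be a symmetric variety of rank $l$ which is complete, and let $L$, $L'$ be globally generated.
\begin{enumerate}
\item If $E\subset H^0(Y,L)$ is a $G$-submodule without base points and $n\ge l$, then $E\otimes H^0(Y,L^n\otimes L')\to H^0(Y,L^{n+1}\otimes L')$ is surjective.
\item If $l\le2$ and $L$ is ample, then $M_{L,L'}$ is surjective.
\item If $l=3$, $Y$ is smooth and toroidal, and $L$ is ample, then $\bigoplus_nH^0(Y,L^n)$ is generated in degree one.
\end{enumerate}
\end{cor}

{\em Proof.} 1. Let $\nu\in\Pi(Y,L^{n+1}\otimes L')$. By Proposition~\ref{poly} and Carath\'eodory's theorem, $\nu=\sum_{j=0}^lc_jp_j+y$, with $p_j\in W\Pi(E)$, $y\in P_{L'}$, $c_j\geq0$ and $\sum c_j=n+1$. Some $c_j$ is at least 1, and then $\nu-p_j\in S(L^n\otimes L')$. Apply Theorem~\ref{A}.

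2. On a projective toric variety of dimension at most 2, singular or not, the product of sections of an ample and a globally generated line bundle is surjective \cite{HNPS}. Apply Theorem~\ref{B}.1.

3. Here $P_L$ is a translate of a smooth lattice polytope of dimension 3. Such polytopes have the integer decomposition property \cite{CL}, so all the maps $m^c_{L,L^n}$ are surjective. Apply Theorem~\ref{B}.1 again. $\square$

\medskip
The second statement extends the rank two theorem of \cite{R1} to all projective symmetric varieties and to pairs in which only one bundle is ample.

It remains to explain what stands in the way in higher rank. Let $(O_d)$ be the assertion that the product of sections of any two ample line bundles is surjective on every smooth projective toric variety of dimension $d$. Oda asked whether it always holds.

\begin{prop}
If $(O_l)$ holds, then $M_{L,L'}$ is surjective for all ample $L$, $L'$ on every smooth projective toroidal symmetric variety of rank $l$. Conversely, if this conclusion holds for the embeddings of a single $G/H$ of adjoint type and rank $l\geq2$, then $(O_{l-1})$ holds.
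\end{prop}

{\em Proof.} The first assertion follows from Theorem~\ref{B}.1, because $Z^c$ is smooth.

For the converse, let $A$ and $A'$ be ample on a smooth projective toric variety $V$ of dimension $l-1$. The fan of the total space of $A^{-1}$ is supported on a strictly convex cone $\gamma$ of dimension $l$, whose proper faces are smooth. The interior of the dual cone $\check\gamma$ contains a basis of the lattice. We identify this basis with $-\Sigma$.

Add $-\R^+\Sigma$ to the convex hull of $0$ and of the primitive generators of $\check\gamma$. The normal fan of this polyhedron subdivides the cone of Proposition~\ref{tor} and contains $\gamma$. By star subdivisions at vectors outside $\gamma$ we make all the other cones smooth. We obtain a toric variety $Z'$, projective over $\mathbf A^l$. Now replace $\gamma$ by the fan of the total space of $A^{-1}$. This gives a smooth toric variety $Z$ and a projective morphism $Z\to Z'$, whose only fibre of positive dimension is the stable divisor $V$.

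Extend $A$ and $A'$ to line bundles on $Z$; they are ample relative to $Z'$. Tensor them with a high power of the pullback of an ample line bundle on $Z'$. They become ample on $Z$, and their restrictions to $V$ do not change. Translate their polyhedra by a large multiple of a strictly dominant element of $M$. By Proposition~\ref{tor} we obtain ample line bundles $L$ and $L'$ on the smooth variety $Y$ associated to $Z$.

By hypothesis and Theorem~\ref{B}.2, the map $m_{L,L'}$ is surjective. Every section of $A\otimes A'$ extends to $Z$, since its polytope is a face of $Q_{L\otimes L'}$. Restricting to $V$, we find that the product of sections of $A$ and $A'$ is surjective. $\square$

\end{document}
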